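# The Multi-Depot Capacitated Vehicle Routing Problem: A $(1+\sqrt5)$-Approximation Based on Marked Forests

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Multi-Depot Capacitated Vehicle Routing Problem (MCVRP) asks for tours of minimum total length that serve given clients, where each tour carries a bounded load and returns to the depot it left. For general metrics and arbitrary capacity, the best approximation ratios we know of are $3.9365$ for unit demands, $4-1/1500$ for splittable demands and $4-1/50000$ for unsplittable demands. We improve all three to $1+\sqrt5<3.237$ with one deterministic polynomial-time algorithm. It uses matroid intersection to compute a forest with long paths out of the depots, and then partitions the forest without duplicating any edge of these paths. The same forests improve the ratio for regret-bounded vehicle routing from $15$ to $3$.

## 1 Introduction

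Capacitated vehicle routing is a basic model of distribution. In its multi-depot form, the input consists of a set $C$ of $n$ clients, a set $D$ of depots, a metric $w$ on $C\cup D$, and a demand $q_v>0$ for each client $v$. We scale the vehicle capacity to $1$.

**Multi-Depot Capacitated Vehicle Routing Problem (MCVRP).** Find tours of minimum total weight subject to the following constraints.

- *Same-depot*: Each tour starts and ends at the same depot. A depot may send out any number of tours.
- *Capacity*: Each tour delivers at most $1$ in total.
- *Coverage*: Each client $v$ receives $q_v$.

In the *splittable* version, several tours may share the demand of a client. In the *unsplittable* version, $q_v\le1$ and each client is served by one tour. The *unit-demand* version is the unsplittable version with all demands equal to $1/k$ for an integer $k$. The capacity and the number of depots are part of the input.

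### 1.1 Related Work

Let $\alpha$ be the approximation ratio for metric TSP. For one depot, the tour partitioning of Haimovich and Rinnooy Kan [7] has ratio $\alpha+1$ for unit demands. Blauth, Traub and Vygen [1] gave the first constant improvement, by exploiting the structure of instances on which the radial lower bound is nearly tight.

With several depots, the two ends of a piece of a tour may be close to different depots, and closing the piece can double its weight. Li and Simchi-Levi [10] obtained the ratios $2\alpha+1$ for splittable and $2\alpha+2$ for unsplittable demands. Harks, König and Matuschke [8] obtained ratio $4$ by partitioning a spanning forest.

Zhao and Xiao [12] improved this to $4-1/1500$ for unit and splittable demands and to $4-1/50000$ for unsplittable demands. For fixed capacity they obtained a ratio below $3+\ln2$. Friggstad and Mömke [3] gave a $3.9365$-approximation for unit demands by LP rounding. To our knowledge, these are the best previous bounds. The problem without capacities has a $(1+1/\sqrt2)$-approximation [11].

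### 1.2 Our Contributions

Our main result is a deterministic $(1+\sqrt5)$-approximation for all three versions of MCVRP.

The starting point is an idea that Zhao, Xiao and Xu [13] used for the traveling tournament problem. They measure the share of an optimal itinerary that lies on its *home-edges*. Their radial bound can be tight only if this share is large, and then the remaining edges form a cheap packing. So a construction that pays extra for the remaining edges can be traded against one that pays extra for the radial bound. Related trade-offs appear in [1, 3].

With arbitrary capacity, a tour can pass many clients on its way out, so its two home-edges may weigh almost nothing. We recover the trade-off in three steps.

Firstly, we replace home-edges by *spines*, which are paths from a depot to a marked vertex. We optimize a spanning forest and its marks together by weighted matroid intersection.

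Secondly, we give a new partition procedure with parameter $p=(\sqrt5-1)/2$. It pays once for each spine edge and at most $1+p$ times, amortized, for every other edge. In return, its radial cost is only $p$ times that of the usual forest partition. The saving on the spines cancels this radial cost.

Thirdly, we charge each unsplittable demand a quadratic surcharge for the capacity it may waste. The marks cancel this surcharge as well, so unsplittable demands cost nothing extra in the ratio.

The partition uses two known devices: bottom-up merging of loads in a tree [8, 9], and random cuts with a small reserve of capacity, as in the $\delta$-tank lemma of Friggstad, Mousavi, Rahgoshay and Salavatipour [4].

### 1.3 Paper Organization

Section 2 fixes notation. Section 3 introduces marked forests and proves the lower bound. Section 4 gives the partition procedure, and Section 5 derives the approximation ratio. Section 6 treats regret-bounded vehicle routing, and Section 7 concludes.

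## 2 Preliminaries

Let $\mathrm{OPT}$ be the optimal value, and let $d(v)$ be the distance from $v$ to its nearest depot. For each client we add $n$ *copies* at the same location, each with demand $0$. Let $U$ be the set of all clients and copies.

A *vehicle* is a connected multigraph containing a depot, together with deliveries of total size at most $1$ at its vertices. Doubling its edges and shortcutting gives a feasible tour of at most twice its weight. We will serve all demands by vehicles of total weight at most $(1+p)\mathrm{OPT}$, where $p=(\sqrt5-1)/2$. We will use
$$p^2+p=1,\qquad (1+p)^2=2+p,\qquad \tfrac47<p<\tfrac58 .$$

Set $\tau=1$ in the unsplittable version and $\tau=0$ in the splittable version. An *item* is an amount $s>0$ to be delivered at a client $v$. Its *effective size* is
$$e(s)=s+2\tau s^2,$$
and its *credit* is $2p\,e(s)\,d(v)$. When $\tau=0$, dividing an item preserves the total effective size and the total credit. For a set $X$ of items, we write $q(X)$, $e(X)$ and $\beta(X)$ for the sums of their sizes, effective sizes and credits.

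Let $\eta(s)=\frac87\max\{0,s-\frac18\}$. Since $2s^2-s+\frac18=2(s-\frac14)^2$, we have
$$\eta(s)\le\tfrac87\cdot2s^2\quad\text{and}\quad \eta(s)\le s\qquad(0\le s\le1).\tag{1}$$

For $v\in U$, define its credit $\beta(v)$ and its *reward* $\pi(v)$ by
$$\beta(v)=2p\,e(q_v)\,d(v),\qquad \pi(v)=p\,d(v)+\tau\big(\beta(v)-\eta(q_v)\,d(v)\big).\tag{2}$$
A copy $v$ has credit $0$ and reward $p\,d(v)$.

## 3 The Lower Bound

### 3.1 Marked Forests

A *marked forest* $F$ is a spanning forest on $U$ in which every component $K$ has a *home vertex* $a_K$ and a *mark* $b_K$. These two vertices may coincide.

We attach $a_K$ to a nearest depot and regard this edge as part of $K$. Thus $K$ is a tree rooted at a depot, and $w(K)$ includes $d(a_K)$. The *spine* of $K$ is its path from the depot to $b_K$. It has weight at least $d(b_K)$.

We use the weighted matroid intersection theorem [2]: given independence oracles for two matroids on the same ground set and arbitrary real weights, a minimum weight common base, if one exists, can be found with polynomially many oracle calls, additions, subtractions and comparisons.

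**Lemma 1.** *Given $\lambda>0$, arbitrary rewards $\pi$ and an integer $1\le m\le|U|$, a marked forest with $m$ components minimizing $\sum_K(\lambda w(K)-\pi(b_K))$ can be found in polynomial time.*

*Proof.* The ground set has three kinds of elements:

- each edge $uv$ of the complete graph on $U$, with weight $\lambda w(u,v)$;
- a home element for each $v\in U$, with weight $\lambda d(v)$;
- a mark element for each $v\in U$, with weight $-\pi(v)$.

Add an auxiliary vertex $*$, and view both the home element and the mark element of $v$ as edges from $v$ to $*$. Let $M_1$ be the direct sum of the graphic matroid on the edges and home elements with the rank-$m$ uniform matroid on the mark elements. Define $M_2$ in the same way, with homes and marks exchanged.

A set of edges and home elements is a spanning tree of $U\cup\{*\}$ exactly when the edges form a spanning forest on $U$ with one home in each component. The same holds for marks. Hence the common bases are exactly the marked forests with $m$ components, and their weights agree with the objective. ∎

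From now until Section 6, $\pi$ is given by (2). Define
$$\operatorname{score}(F)=\sum_K\big((1+p)w(K)-\pi(b_K)\big).$$
Trying every $m$ in Lemma 1 gives a marked forest of minimum score. For rational input, all weights lie in $\mathbb Q(\sqrt5)$ and can be compared exactly.

### 3.2 Bounds on an Optimal Solution

We first show that two rewards pay for all the credits in one tour.

**Lemma 2.** *Let $\tau=1$, and let $S$ be a nonempty set of clients with total demand at most $1$. Let $S^+$ consist of $S$ and one copy of each of its clients. There are distinct $b,b'\in S^+$ with $\pi(b)+\pi(b')\ge\sum_{v\in S}\beta(v)$.*

*Proof.* By (1) and $\frac87<2p$, we have $\eta(q_v)\le2p\cdot2q_v^2$. Therefore
$$\pi(v)\ge p(1+2q_v)\,d(v)\ge0 .$$
If $q_v\le\frac12$, this gives $\beta(v)\le2q_v\,\pi(v)$.

If $q_v>\frac12$, let $v'$ be the copy of $v$ in $S^+$. Since $\eta(q_v)\le q_v\le2pq_v$,
$$\beta(v)=\pi(v)+\big(\eta(q_v)-p\big)d(v)\le\pi(v)+(2q_v-1)\,\pi(v').$$

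Summing, we get $\sum_{v\in S}\beta(v)\le\sum_{u\in S^+}\mu_u\pi(u)$, where $0\le\mu_u\le1$ and $\sum_u\mu_u=2\sum_{v\in S}q_v\le2$. This is at most the sum of the two largest rewards in $S^+$. ∎

**Lemma 3.** *There is a marked forest $F$ with*
$$\operatorname{score}(F)+\sum_{v\in C}\beta(v)\le(1+p)\,\mathrm{OPT}.$$

*Proof.* Fix an optimal solution. By shortcutting, we may assume that each tour visits one depot and only clients that it serves. We turn the tours into paths starting at depots.

**Case 1: $\tau=1$.** In each tour, insert one copy next to each client, and choose $b,b'$ by Lemma 2. Delete an edge on the part of the tour between $b$ and $b'$ that avoids the depot. This leaves two paths from the depot. One contains $b$ and the other contains $b'$, and we take these as their marks. The paths have total weight at most $\mathrm{OPT}$, and their rewards sum to at least $\sum_v\beta(v)$.

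**Case 2: $\tau=0$.** In each tour, choose a client $u$ maximizing $d(u)$, and view the tour as two paths from the depot to $u$. The deliveries of this tour have total credit at most $2p\,d(u)$. Writing $u_P$ for the end of a path $P$, we obtain
$$\sum_P\big((1+p)w(P)-p\,d(u_P)\big)\le(1+p)\,\mathrm{OPT}-\sum_v\beta(v).$$
Every term on the left is nonnegative, since $w(P)\ge d(u_P)$.

Assign each client to one path containing it, and discard the paths with no assigned client. At most $n$ paths remain. Shortcut each remaining path $P$ so that it visits its assigned clients and then ends at its own copy of $u_P$. Mark this copy. None of these steps increases the left side.

In both cases, the first vertex after the depot is the home vertex of its path. Joining it to a nearest depot does not increase the weight. Finally, attach every unused copy to its client by an edge of weight $0$. ∎

## 4 The Construction

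We now serve the demands in one tree $K$ of a marked forest. Let $b$ be its mark. We assume that all demands are at most $1$; larger splittable demands are handled in Section 5. Each positive demand is initially one item. If $\tau=1$ and $b$ is a client, its item is *reserved* until Section 4.3.

### 4.1 Bundles

A *bundle* $X$ is a rooted subtree of $K$ without spine edges, together with a nonempty set of items located on it, such that $q(X)\le1$. Let $w(X)$ be the weight of its tree, and let $h_X$ be the smallest value of $d$ at the location of one of its items. The *budget* of $X$ is
$$(1+p)w(X)+\beta(X).$$

We call $X$ *open* if
$$p\,w(X)<\big(1-2p\,e(X)\big)h_X,\tag{3}$$
and *closed* otherwise. An open bundle satisfies $h_X>0$ and
$$q(X)\le e(X)<\frac1{2p}<\frac78.\tag{4}$$

A closed bundle pays for its own vehicle. Indeed, joining its tree to a depot gives a vehicle of weight $w(X)+h_X$, which is at most the budget because $\beta(X)\ge2p\,e(X)h_X$.

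The main step handles two open bundles that do not fit in one vehicle.

**Lemma 4.** *Let $A$ and $B$ be open bundles with the same root, edge-disjoint trees and $q(A)+q(B)>1$. In polynomial time, we can send out one vehicle and put the remaining items in one bundle with the same root, so that the weight of the vehicle is at most the decrease in total budget.*

*Proof.* Assume $q(A)\le q(B)$, so that $q(B)>\frac12$. For $X\in\{A,B\}$, let $Y$ denote the other bundle, and let $\rho_X=1-q(Y)$ be the room that $Y$ leaves. Then $0<\rho_X<q(X)$.

We select a part $X'$ of the items of $X$. If $\tau=0$, take total size exactly $\rho_X$, dividing at most one item. If $\tau=1$, sort the items by nonincreasing size and take the longest prefix of total size at most $\rho_X$.

Let $g_X=\rho_X-q(X')$, so that $0\le g_X\le\rho_X$. We claim that
$$e(X')\ge\rho_X-g_X,\qquad e(X)\ge q(X)+2g_X\rho_X.\tag{5}$$
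Only the second inequality with $\tau=1$ needs an argument. The first item outside the prefix has size greater than $g_X$, and hence so do all items in the prefix. Together these items have size greater than $\rho_X$, so their squared sizes sum to at least $g_X\rho_X$.

To *split $X$*, send out a vehicle that uses both trees and carries the items of $Y$ and $X'$. Connect it to a depot at cost $h=\min\{h_A,h_B\}$. The other items of $X$ stay in a bundle with the whole tree of $X$. The decrease in budget minus the weight of the vehicle is
$$p\,w(Y)-w(X)+\beta(Y)+\beta(X')-h.\tag{6}$$
We show that (6) is nonnegative for at least one choice of $X$.

Put $H=\max\{h_A,h_B\}>0$ and $\sigma_X=2p\big(e(Y)+e(X')\big)-1$. Then
$$\beta(Y)+\beta(X')-h\ \ge\ 2p\,e(Y)h_Y+2p\,e(X')h_X-h\ \ge\ \sigma_XH.$$
For the last inequality, (4) shows that the smaller of $h_X,h_Y$ has a negative total coefficient in the middle expression. Replacing it by $H$ can therefore only decrease the value.

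Suppose that (6) is negative for both choices. Then
$$w(B)>p\,w(A)+\sigma_BH,\qquad w(A)>p\,w(B)+\sigma_AH.$$
Substituting the second inequality into the first and using $1-p^2=p$ gives
$$p\,w(B)>(\sigma_B+p\sigma_A)H.$$
Since $B$ is open, we also have $p\,w(B)<(1-2p\,e(B))H$. Thus $\sigma_B+p\sigma_A+2p\,e(B)<1$, which rearranges to
$$E:=e(A)+e(B')+p\,e(A')+(1+p)\,e(B)<\frac{2+p}{2p}=\frac32+p.\tag{7}$$

On the other hand, $q(A)+\rho_B=q(B)+\rho_A=1$ and $p(1+p)=1$. So (5) gives
$$E\ge1+p+q(B)+g_A(2\rho_A-p)+(1+p)\,g_B(2\rho_B-p).$$

**Case 1: $q(B)\le1-p/2$.** Here $\rho_B\ge\rho_A\ge p/2$, so the last two terms are nonnegative. Since $q(B)>\frac12$, we get $E>\frac32+p$.

**Case 2: $q(B)>1-p/2$.** For each $X$,
$$g_X(2\rho_X-p)\ge g_X(2g_X-p)\ge-p^2/8.$$
Since $(2+p)p^2=1$, we get
$$E>1+p+\Big(1-\frac p2\Big)-\frac18=\frac{15}8+\frac p2>\frac32+p.$$

Both cases contradict (7). ∎

### 4.2 Partitioning off the Spine

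**Lemma 5.** *In polynomial time, we can send out vehicles and put all remaining unreserved items in open bundles rooted on the spine. The weight of these vehicles plus the budgets of these bundles is at most $(1+p)$ times the weight of the non-spine edges, plus the total credit of the unreserved items.*

*Proof.* Start with a one-vertex bundle for each unreserved item. Whenever a closed bundle appears, serve it by its own vehicle and remove it.

Process the vertices outside the spine, children before parents. While two bundles are rooted at the current vertex, take their union if their total size is at most $1$, and apply Lemma 4 otherwise. If a bundle remains, extend its tree by the edge to the parent, which becomes its root.

The trees of the current bundles are always edge-disjoint. Consider the weight of the vehicles sent out so far plus all current budgets. This quantity increases only when a bundle is extended by an edge, and then by $1+p$ times the weight of that edge. Each non-spine edge is added at most once, which proves the bound.

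Every union or application of Lemma 4 reduces the number of bundles, so the procedure is polynomial. ∎

### 4.3 Partitioning along the Spine

Let $t$ be the size of the reserved item, with $t=0$ if there is none.

**Lemma 6.** *The reserved item and the bundles from Lemma 5 can be served, in polynomial time, by vehicles whose total weight is at most the weight of the spine, plus $\eta(t)d(b)$, plus the budgets of the bundles.*

*Proof.* Order the bundles by their roots, from $b$ towards the depot. Place the reserved item on the interval $[0,t)$. After it, place the other items on consecutive half-open intervals of lengths equal to their sizes, bundle by bundle. Let $L$ be the total length.

Choose $y$ uniformly from $[\frac18,1)$. The *cuts* are the points $y_j=y+\frac78j$, $j\ge0$, that are smaller than $L$. Let these be $y_0,\dots,y_{J-1}$, and put $y_{-1}=0$ and $y_J=L$.

An item or bundle is *hit* if its interval contains a cut. Any fixed interval of length $s$ contains a cut with probability at most $\frac87s$. By (4), no bundle is hit twice. The reserved item can only be hit by $y_0$, and this has probability $\eta(t)$.

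**The vehicles.** Let $v_j$ be the location of the item hit by $y_j$, and let $z_j$ be the root of its bundle. If the reserved item is hit, put $z_0=b$. The vertices $z_0,\dots,z_{J-1}$ divide the spine into $J+1$ edge-disjoint subpaths, some possibly trivial. Number them $0,\dots,J$, starting from $b$.

Vehicle $j$ consists of subpath $j$ and the trees of all bundles whose intervals meet $[y_{j-1},y_j]$. The roots of these bundles lie on subpath $j$, so the vehicle is connected. For $j<J$ it contains $v_j$, and we join $v_j$ to a nearest depot. Vehicle $J$ already contains a depot.

An item that is not hit and lies between $y_{j-1}$ and $y_j$ goes to vehicle $j$. An item hit by $y_j$ is treated by the first rule that applies:

1. If it is reserved, it goes to vehicle $0$, which carries nothing else.
2. If $\tau=0$, it is divided at $y_j$ between vehicles $j$ and $j+1$.
3. If its interval starts at most $\frac18$ before $y_j$, it goes to vehicle $j+1$.
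4. Otherwise it gets a separate vehicle of weight $d(v_j)$.

Vehicle $0$ carries at most $\max\{y,t\}\le1$. Each of the vehicles $1,\dots,J$ carries at most $\frac18+\frac78=1$. So all vehicles are feasible.

**The expected weight.** The spine is used once. The connection caused by the reserved item has expected weight $\eta(t)d(b)$.

Consider any other item, of size $s$ at a vertex $v$. It is hit with probability at most $\frac87s$, and it gets a separate vehicle with probability at most $\tau\eta(s)$. Each of these events costs $d(v)$. By (1), their total expected cost is at most $\frac87e(s)d(v)$.

The tree of a bundle $X$ is used twice if $X$ is hit, and once otherwise. Writing $x=e(X)\ge q(X)$, the expected cost due to $X$ is therefore at most
$$\Big(1+\frac87x\Big)w(X)+\frac87\cdot\frac{\beta(X)}{2p}.$$
Since $\beta(X)\ge2p\,x\,h_X$ and $2p>\frac87$, this is at most the budget of $X$ provided that
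$$\Big(\frac87x-p\Big)w(X)\le\Big(2p-\frac87\Big)x\,h_X .$$
This is clear if $\frac87x\le p$. Otherwise, by (3), it suffices to show
$$\Big(\frac87x-p\Big)(1-2px)\le p\Big(2p-\frac87\Big)x,$$
which is equivalent to
$$16p\,x^2-8(1+p)\,x+7p\ge0 .$$
The discriminant is $64\big((1+p)^2-7p^2\big)=64(8p-5)<0$, so the inequality holds. This proves the bound in expectation.

**Derandomization.** The weight changes only when a point $y+\frac78j$ passes an end of an item, or the point $\frac18$ after its start. There are at most $n$ items, so this gives $O(n)$ breakpoints for $y$. We try one value of $y$ in each resulting interval and keep the best outcome. ∎

## 5 The Approximation Ratio of MCVRP

**Theorem 7.** *For unit-demand, splittable and unsplittable MCVRP, there is a deterministic polynomial-time algorithm with an approximation ratio of $1+\sqrt5$.*

*Proof.* Compute a marked forest $F$ of minimum score by Lemma 1.

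In the splittable version, first serve $\lfloor q_v\rfloor$ units of each demand by direct vehicles, which we output with their multiplicities. Each has weight $d(v)$, at most the credit $2p\,d(v)$ of the unit it carries. All remaining demands are at most $1$.

Apply Lemmas 5 and 6 to each tree $K$ of $F$, and let $P_K$ be its spine. The vehicles for the clients of $K$, including the direct ones, have total weight at most
$$w(P_K)+(1+p)\big(w(K)-w(P_K)\big)+\sum_{v\in K\cap C}\beta(v)-\tau\big(\beta(b_K)-\eta(q_{b_K})\,d(b_K)\big).$$
The last term accounts for the reserved item, whose credit is not spent. Since $w(P_K)\ge d(b_K)$, definition (2) shows that this expression is at most
$$(1+p)w(K)-\pi(b_K)+\sum_{v\in K\cap C}\beta(v).$$

Summing over $K$ and applying Lemma 3, all vehicles together weigh at most
$$\operatorname{score}(F)+\sum_{v\in C}\beta(v)\le(1+p)\,\mathrm{OPT}.$$
Doubling and shortcutting gives feasible tours of total weight at most $2(1+p)\,\mathrm{OPT}=(1+\sqrt5)\,\mathrm{OPT}$. ∎

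The splittable version is sometimes stated with integer demands, capacity and deliveries. The theorem covers this form too. Once the tours are fixed, the deliveries solve a transportation problem with integer data, so they can be made integral.

## 6 Regret-Bounded Vehicle Routing

In regret-bounded vehicle routing (RVRP), there is one depot $r$, a bound $R\ge0$, and no capacity. The *regret* of a client $v$ on a path from $r$ is the weight of the path up to $v$, minus $d(v)$. The goal is to cover all clients by as few paths from $r$ as possible, with every regret at most $R$.

Friggstad and Swamy gave the first constant ratio [5] and later improved it to $15$ [6], the best bound we know of. We combine Lemma 1 with their method of breaking paths [5].

**Theorem 8.** *RVRP in symmetric metrics has a deterministic polynomial-time $3$-approximation algorithm.*

*Proof.* Let $m$ be the optimal number of paths; we try all $m\le n$ and return the smallest feasible solution found. After shortcutting, the optimal paths share no client. Marking their ends gives a marked forest on $C$ with $m$ components.

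Apply Lemma 1 with $U=C$, $\lambda=1$ and rewards $d$. It returns a marked forest with $m$ components and
$$\sum_K\big(w(K)-d(b_K)\big)\le mR.$$
In each tree, double the non-spine edges and shortcut to a path from $r$ to $b_K$ through all its clients. This path has weight at most $2w(K)-d(b_K)$. Hence the regrets at the ends of the $m$ paths sum to at most $2mR$. By the triangle inequality, regret is nondecreasing along a path, so we are done if $R=0$.

Otherwise, group the clients of each path by the integer part of their regret divided by $R$. Each group is a consecutive block. Join the first client of each block directly to $r$. The new regret of a client is its old regret minus that of the first client in its block, which is less than $R$. The number of blocks is at most $m+2mR/R=3m$. ∎

## 7 Conclusion

We extended the home-edge trade-off of [13] to tours with arbitrarily many clients by replacing home-edges with the spines of a marked forest. This gives ratio $1+\sqrt5$ for all three versions of MCVRP and ratio $3$ for RVRP. We do not prove matching lower bounds. Every tour in our MCVRP solution comes from doubling a connected subgraph, and it would be interesting to know whether a cheaper way of closing tours yields a ratio of $3$ or less.
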